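\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\Y}{\mathbf Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\TFT}{\text{-}\mathrm{TFT}}
\newcommand{\Bord}{\text{-}\mathrm{Bord}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Gh}{\mathrm{Gh}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\du}{\mathrm{du}}
\newcommand{\id}{\mathrm{id}}
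\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Topological field theories with values in sheaves]{Topological Field Theories with Values in Sheaves and their Finiteness in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ludewig and Stoffel proved that a one-dimensional topological field theory over a manifold $M$ is finite-dimensional and does not depend on germs of collars, provided that its target stack of modules satisfies a separation axiom. We prove this in every dimension. We then show that without the axiom, every theory still has a canonical finite-dimensional part. In dimension one this leads to a classification by a vector bundle with connection together with functors that vanish on all paths of positive length. For sheaves of $C^\infty$-modules with the algebraic tensor product, the separation axiom turns out to be false. For this target, the finiteness theorem fails in every dimension as soon as $\dim M>0$, but it holds up to concordance.
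\end{abstract}

\keywords{field theory; bordism; sheaves of modules; dualizability}
\subjclass[2020]{57R56, 53C05, 18F20}
\maketitle

\section{Introduction}

In the approach of Atiyah and Segal \cite{At,Se}, a $d$-dimensional field theory is a symmetric monoidal functor $Z$ from a bordism category to vector spaces. One of the first facts about topological theories is that their state spaces are finite-dimensional: the cylinder over $Y$ is an identity morphism, and bending it shows that $Z(Y)$ is dualizable. This argument does not apply to the smooth bordism categories of Stolz and Teichner \cite{ST} and of Ludewig and Stoffel \cite{LS}. There an object is the germ of a $d$-manifold along a hypersurface, identity morphisms have length zero, and a cylinder of positive length is not an identity. Moreover, a family of objects is sent to a sheaf of modules, which need not be locally free.

Let $d\TFT(M;\V)$ be the groupoid of $d$-dimensional topological field theories over a manifold $M$ with values in a stack $\V$, in the sense of \cite{LS}. We omit $\V$ when it is the stack $\Vect$ of finite-dimensional vector bundles. The main result of \cite{LS}, Theorem~5.2 there, says that
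\[
 1\TFT(M)\longrightarrow 1\TFT(M;\V)
\]
is an equivalence whenever $\V$ is an \emph{admissible} stack of $C^\infty$-modules. The left-hand side is the groupoid $\Vect^\sim_\nabla(M)$ of vector bundles with connection in the oriented case. In the unoriented case it is the groupoid $\Vect^\sim_{\nabla,\beta}(M)$ of such bundles with a parallel nondegenerate symmetric bilinear form. Admissibility consists of three axioms (C1)--(C3), recalled in Section~\ref{sec:targets}, the last of which is a separation axiom.

Our first aim is to remove the restriction on the dimension. Unless stated otherwise, all results hold for oriented and for unoriented theories, over $\R$ and over $\mathbb C$.

\begin{Theorem}\label{thm:A}
Let $\V$ be admissible. For every $d\ge1$, the inclusion $d\TFT(M)\to d\TFT(M;\V)$ is an equivalence. Both groupoids are equivalent to the groupoid of smooth finite-dimensional theories defined on closed $(d-1)$-manifolds and compact bordisms over $M$, without germs or collars.
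\end{Theorem}

Our second aim is to determine what happens without the separation axiom. We keep only its special case for maps from a constant family to the unit object. This is condition (T3) below, and it is automatic when the objects of $\V$ are sheaves of $C^\infty$-modules. Call a bordism \emph{thick} if its incoming and outgoing boundaries are disjoint. A \emph{ghost} is a smooth functor from the path category of $M$ to $\V$ that sends all thick paths to zero. Ghosts form a groupoid $\Gh(M;\V)$.

\begin{Theorem}\label{thm:B}
Let $\V$ satisfy {\rm(C1)}, {\rm(C2)} and {\rm(T3)}. For every $d\ge 1$, each $Z\in d\TFT(M;\V)$ has a canonical retract $Z^\fin\in d\TFT(M)$, through which its values on all thick bordisms factor. In dimension one, there are equivalences
\begin{align*}
 1\TFT^{\mathrm{or}}(M;\V)&\simeq \Vect^\sim_\nabla(M)\times\Gh(M;\V)\times\Gh(M;\V),\\
 1\TFT^{\mathrm{unor}}(M;\V)&\simeq \Vect^\sim_{\nabla,\beta}(M)\times\Gh(M;\V).
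\end{align*}
\end{Theorem}

The additional factors are already nontrivial for the stack $\V_\alg$ of sheaves of $C^\infty$-modules with the algebraic tensor product.

\begin{Theorem}\label{thm:C}
For every $d\ge1$, the inclusion $d\TFT(M)\to d\TFT(M;\V_\alg)$ is an equivalence if and only if $\dim M=0$. It always induces a bijection on concordance classes.
\end{Theorem}

The stack $\V_\alg$ is one of the two targets asserted to be admissible in \cite[Theorem~5.11]{LS}. Thus that assertion is incorrect for $\V_\alg$, and so is the classification deduced from it; Theorem~\ref{thm:B} gives the correct statement. The theorem of \cite{LS} for targets that are admissible is not affected.

The classification of oriented one-dimensional theories with values in $\Vect$ was obtained earlier by Berwick-Evans and Pavlov \cite{BEP}, for a bordism category without germs. It builds on descriptions of connections by parallel transport such as \cite{CP,SW}. Work on smooth theories in higher dimensions, such as \cite{BTW,BW}, takes finite-dimensional values from the outset. The geometric cobordism hypothesis of Grady and Pavlov \cite{GP}, developed further by Kenig and Pavlov \cite{KP}, concerns fully extended theories. The bordism categories used there contain isotopies that move the cuts, and these make objects dualizable already in the source. It therefore does not decide the questions considered here.

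Section~\ref{sec:discussion} explains the ideas and their relation to \cite{LS}, and Section~\ref{sec:setup} fixes the definitions. The finite part $Z^\fin$ is constructed in Section~\ref{sec:finite}. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:germs}, \ref{sec:one} and~\ref{sec:alg}, respectively.

\section{Discussion of the results}\label{sec:discussion}

\subsection{Where separation is needed}

Our starting point is the method of \cite[Sections~4.3 and~5.1]{LS}. One inserts sitting instants into a path by a monotone reparametrization, and uses them to split a finite-dimensional summand off the value of a germ. The maps $i$ and $p$ of Lemma~\ref{lem:factor} generalize those of \cite[Lemma~5.8]{LS}. In that paper, separation is used three times: to show that a constant interval acts as the identity, to insert sitting instants, and to show that the complementary summand vanishes.

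The first two uses can be avoided. A constant cylinder acts as an idempotent, and its image is dualizable by the classical bending argument. To insert a sitting instant, we first write the cylinder as a composite of an evaluation and a coevaluation, as in the description of thick morphisms in \cite{STtr}. We then reparametrize inside the evaluation, which is a map to the unit object. Only the last use remains, and Theorem~\ref{thm:C} shows that it cannot be dispensed with.

\subsection{Higher dimensions}

Two further issues arise for $d\ge2$. A bordism can be thin along part of its boundary and have arbitrary topology elsewhere. Also, two collars of a hypersurface need not differ by a reparametrization of the normal coordinate alone. We deal with the first issue by characterizing the projection onto $Z^\fin$ without coordinates, which makes it commute with all bordisms for formal reasons. The second is the subject of Lemma~\ref{lem:collar}.

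For $d\ge2$, our results reduce the study of sheaf-valued theories to that of finite-dimensional ones; we do not classify the latter here. Nor do we attempt to list all ghosts in $\V_\alg$.

\subsection{The origin of ghosts}

If $x\le y$, then a function supported in $\{x\ge0\}$ is also supported in $\{y\ge0\}$. Passing to germs along $\{x=0\}$ and $\{y=0\}$ gives a transport map that is the identity for $x=y$ and zero for $x<y$. For a suitable ideal of flat functions, this construction commutes with base change. In Section~\ref{sec:alg} we apply it to the locally minimal values of a function on the cut.

\section{Bordisms and target stacks}\label{sec:setup}

\subsection{Bordisms and field theories}

Fix $d\ge1$ and a nonempty manifold $M$. We recall the bordism category from \cite[Definition~3.25 and Example~3.34]{LS}. An object of $d\Bord(M)_n$ over a manifold $S$ consists of a submersion $X\to S$ with $d$-dimensional fibers, a smooth map $\gamma\colon X\to M$, and smooth functions $\rho_0\ge\dots\ge\rho_n$ on $X$. The fiberwise differential of $\rho_k$ must be nonzero along the \emph{cut} $\{\rho_k=0\}$, and the sets $\{\rho_k\ge0\ge\rho_l\}$ must be proper over $S$ for $k\le l$. The set $\{\rho_0\ge0\ge\rho_n\}$ is the \emph{core}. As in \cite[Section~2.1]{LS}, isomorphisms are germs along the core of fiberwise diffeomorphisms that respect $\gamma$ and preserve each $\rho_k$ up to a positive factor. In the oriented case, the fibers of $X$ are oriented, and the cut functions induce orientations of the cuts.

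We call these objects \emph{germs} if $n=0$ and \emph{bordisms} if $n=1$. A bordism $B$ goes from a germ $\partial_0B$ to a germ $\partial_1B$. It is \emph{thick} if its two cuts are disjoint. A composite of two bordisms is thick if one of them is.

Let $\V$ be a symmetric monoidal stack of categories on the site of manifolds. By \cite[Example~3.19 and Lemma~3.37]{LS}, a field theory $Z\in d\TFT(M;\V)$ can be described as follows. It assigns an object $Z(\Y)\in\V(S)$ to each germ $\Y$ over $S$, and a morphism $Z(B)\colon Z(\partial_0B)\to Z(\partial_1B)$ to each bordism. These assignments are compatible with isomorphisms and base change, and they are symmetric monoidal for disjoint union. Suppressing $X$ and $\gamma$, they satisfy
\[
 Z(\rho,\rho)=\id,\qquad Z(\rho_1,\rho_2)\,Z(\rho_0,\rho_1)=Z(\rho_0,\rho_2).
\]
Since $\V$ is a stack, objects and morphisms can be constructed and compared locally in $S$.

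\begin{Notation}[standard objects]
Let $Y$ be a closed $(d-1)$-manifold, let $\gamma\colon S\times Y\times\R\to M$ be smooth, and let $t$ be the coordinate on $\R$. For smooth functions $a\le b$ on $S$, we write $(\gamma;a)$ and $(\gamma;a)^-$ for the germs with cut functions $t-a$ and $a-t$, and $(\gamma;a,b)$ for the cylinder with cut functions $t-a$ and $t-b$. We put $\gamma_a(s,y)=\gamma(s,y,a(s))$. For a smooth function $F$ on $S\times Y\times\R$, or just on $\R$, we put
\[
 (\gamma F)(s,y,t)=\gamma\big(s,y,F(s,y,t)\big).
\]
We call $F$ \emph{monotone} if $\partial_tF\ge0$.
\end{Notation}

By Ehresmann's theorem and the existence of tubular neighborhoods, every germ is isomorphic to some $(\gamma;0)$, locally in $S$. Suppose that $\partial_0B\cong(\gamma;0)$. By moving the incoming cut we see that, locally in $S$ and for small $\varepsilon>0$, the bordism $B$ can be precomposed with $(\gamma;-\varepsilon,0)$. If $B$ is thick, it also factors as $B'\circ(\gamma;0,\varepsilon)$. The same applies at the outgoing end.

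For real numbers $a<b$, the region $\{a\le t\le b\}$ can also be read as a bordism with both ends incoming or both ends outgoing. Applying $Z$ gives morphisms
\[
 \ev(\gamma;a,b)\colon Z(\gamma;a)\otimes Z(\gamma;b)^-\to\one,\qquad
 \coev(\gamma;a,b)\colon\one\to Z(\gamma;a)^-\otimes Z(\gamma;b).
\]
For $a<u<b$, cutting the cylinder along the function $(t-a)(t-u)(t-b)$ gives
\begin{equation}\label{eq:snake}
 Z(\gamma;a,b)=\big(\ev(\gamma;a,u)\otimes\id\big)\circ\big(\id\otimes\coev(\gamma;u,b)\big).
\end{equation}
Here the two outer cut functions are obtained from the cubic by adding a large bump function around $[u,b]$, respectively by subtracting one around $[a,u]$.

\subsection{Target stacks}\label{sec:targets}

Write $\pr\colon S\times\R\to S$ for the projection. The stack $\V$ is \emph{admissible} \cite[Definition~5.1]{LS} if it satisfies the following axioms.
\begin{enumerate}
\item[(C1)] The categories $\V(S)$ are additive and have kernels. Pullbacks are additive, and $\otimes$ is additive in each variable.
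\item[(C2)] There is a linear symmetric monoidal equivalence from $\Vect$ to the full substack $\V^\du\subset\V$ of dualizable objects.
\item[(C3)] For $V\in\V(S\times\R)$ and $W\in\V(S)$, two morphisms $V\to\pr^*W$ that agree over $S\times(\R\setminus0)$ are equal.
\end{enumerate}
Note that dualizability is a local condition on $S$, because duals are unique up to unique isomorphism. Most of our arguments need less than these axioms.

\begin{Definition}[tame stack]
A symmetric monoidal stack of categories $\V$ is \emph{tame} if it has the following properties.
\begin{enumerate}
\item[(T1)] Idempotents split in each $\V(S)$.
\item[(T2)] A morphism in $\V^\du(S)$ whose pullback to a point $s$ is invertible is invertible over a neighborhood of $s$.
\item[(T3)] For $W\in\V(S)$, two morphisms $\pr^*W\to\one$ that agree over $S\times(\R\setminus0)$ are equal.
\end{enumerate}
\end{Definition}

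By duality, (T3) implies the same statement for morphisms $\pr^*W\to\pr^*W'$ with $W'$ dualizable.

\begin{Examples}\label{ex:tame}
Axiom (C$k$) implies (T$k$) for $k=1,2,3$. Condition (T3) holds whenever morphisms to $\one$ are maps of sheaves into the sheaf $\cO$ of smooth functions, since a smooth function is determined on a dense set. In particular $\V_\alg$ is tame; it satisfies (C2) by \cite[Proposition~5.17]{LS}. The $\mathbb Z/2$-graded version of $\V_\alg$ and the stack of continuous vector bundles are tame as well, although they violate (C2).
\end{Examples}

\section{The finite part of a field theory}\label{sec:finite}

Throughout this section, $\V$ is tame and $Z\in d\TFT(M;\V)$. We prove the following result.

\begin{Theorem}[finite part]\label{thm:finite}
There is a unique family of endomorphisms $\pi_\Y$ of the objects $Z(\Y)$, compatible with isomorphisms and base change, such that:
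\begin{enumerate}
\item[(a)] $\pi_{\partial_1B}\,Z(B)=Z(B)=Z(B)\,\pi_{\partial_0B}$ for every thick bordism $B$;
\item[(b)] locally in $S$, we have $\pi_\Y=g\,Z(C)=Z(C')\,g'$ for some morphisms $g$, $g'$, a thick bordism $C$ starting at $\Y$, and a thick bordism $C'$ ending at $\Y$.
\end{enumerate}
This family is an idempotent monoidal natural transformation $\pi\colon Z\to Z$. It commutes with isomorphisms of field theories and with pullback along smooth maps $M'\to M$. Its image $Z^\fin$ is a field theory with values in $\V^\du$.

Moreover, $\pi=\id$ if and only if $Z$ has values in $\V^\du$. This is always the case if $\V$ satisfies {\rm(C3)}.
\end{Theorem}

\subsection{Reparametrization and transport}

We put $\lambda(\varepsilon)=\varepsilon^2/(1+\varepsilon^2)$ for $\varepsilon\in\R$.

\begin{Lemma}[reparametrization]\label{lem:rep}
Let $a<b$ be real numbers. Let $F_0$ and $F_1$ be monotone functions on $S\times Y\times\R$ that agree near $\{t=a\}$ and near $\{t=b\}$, and assume $F_0|_{t=a}<F_0|_{t=b}$. Then $Z(\gamma F_0;a,b)=Z(\gamma F_1;a,b)$.
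\end{Lemma}

\begin{proof}
The claim is local in $S$, and $Y$ is compact. So we may choose $a<a'<b'<u<b$ such that $F_0=F_1$ for $t$ near $[a,a']\cup[b',b]$, and such that $F_0|_{t=a'}<F_0|_{t=b'}$. Let $\kappa\colon\R\to[0,1]$ be smooth, compactly supported in $(a,u)$, and equal to $1$ on $[a',b']$. Define $K$ by
\[
 K|_{t=a}=F_0|_{t=a},\qquad \partial_tK=(1-\kappa)\,\partial_tF_0+c\,\kappa,\qquad
 c(s,y)=\frac{\int\kappa\,\partial_tF_0\,dt}{\int\kappa\,dt}>0.
\]
Then $K=F_0$ near $t=a$ and near $t=u$, and $\partial_tK>0$ on $[a',b']$.

Over the base $S\times\R$, consider $G_k=(1-\lambda(\varepsilon))F_k+\lambda(\varepsilon)K$ for $k=0,1$. For $\varepsilon\ne0$, both functions have positive $t$-derivative on $[a',b']$, and they agree near $[a,a']\cup[b',u]$. Hence they differ there by a fiberwise diffeomorphism that changes only $t$ and is the identity for $t\notin[a',b']$. It follows that
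\[
 \ev(\gamma G_0;a,u)=\ev(\gamma G_1;a,u)\qquad\text{over }S\times(\R\setminus0).
\]
The common domain of these morphisms is pulled back from $S$, because $G_k=F_0$ near both ends. By (T3) they are equal. Restricting to $\varepsilon=0$ gives $\ev(\gamma F_0;a,u)=\ev(\gamma F_1;a,u)$. Since $F_0=F_1$ near $[u,b]$, the claim follows from \eqref{eq:snake}.
\end{proof}

For $f\colon S\times Y\to M$, put $c_f(s,y,t)=f(s,y)$. We identify all germs $(c_f;a)$ with $(c_f;0)$ by translation, and likewise for $(c_f;a)^-$. Any two intervals of positive length are related by a diffeomorphism of $\R$ that is a translation near each end. Therefore
\[
 e=Z(c_f;a,b),\qquad \ev=\ev(c_f;a,b),\qquad\coev=\coev(c_f;a,b)
\]
do not depend on the numbers $a<b$. In particular $e^2=e$. By (T1) we may write $e=jr$ with
\[
 j\colon V_f\to Z(c_f;0),\qquad r\colon Z(c_f;0)\to V_f,\qquad rj=\id.
\]
Splittings are unique up to unique isomorphism, so $V_f$ is compatible with base change and disjoint union.

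\begin{Lemma}[dualizability]\label{lem:dual}
The object $V_f$ is dualizable.
\end{Lemma}

\begin{proof}
Let $e^-=j^-r^-$ be the analogous idempotent of $Z(c_f;0)^-$. Attaching a constant cylinder to an elbow gives $\ev\circ(e\otimes\id)=\ev=\ev\circ(\id\otimes e^-)$. Equation \eqref{eq:snake} and its mirror image give
\[
 (\ev\otimes\id)(\id\otimes\coev)=e,\qquad(\id\otimes\ev)(\coev\otimes\id)=e^-.
\]
Thus the two snake composites of $\ev\circ(j\otimes j^-)$ and $(r^-\otimes r)\circ\coev$ are $rej=\id$ and $r^-e^-j^-=\id$.
\end{proof}

Fix a monotone function $\chi\colon\R\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. For arbitrary smooth functions $a$, $b$ on $S$, define
\[
 P(\gamma;a,b)=r\circ Z\big(\gamma(a+(b-a)\chi);0,1\big)\circ j\colon\ V_{\gamma_a}\longrightarrow V_{\gamma_b}.
\]
We drop $\gamma$ from the notation when it is clear.

\begin{Lemma}[transport]\label{lem:transport}
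Let $a<b$ and $a'<b'$ be real numbers, and let $F\colon\R\to\R$ be monotone, equal to $a$ near $a'$ and equal to $b$ near $b'$. Then
\begin{equation}\label{eq:sitting}
 Z(\gamma F;a',b')=j\,P(a,b)\,r.
\end{equation}
Moreover, $P(a,b)$ is invertible, and $P(b,c)P(a,b)=P(a,c)$ for $c>b$.
\end{Lemma}

\begin{proof}
Splitting off constant cylinders at both ends shows that the left-hand side of \eqref{eq:sitting} is unchanged by composition with $e$ on either side. A diffeomorphism that is a translation near the ends reduces us to $[a',b']=[0,1]$. Then \eqref{eq:sitting} follows from Lemma~\ref{lem:rep}. Applying it to a function that is constant at the values $a$, $b$ and $c$ in turn gives the composition law.

Now regard $P(a,b)$ as a single morphism over $S\times\R^2$. It goes between dualizable objects by Lemma~\ref{lem:dual}, and it is the identity along $\{a=b\}$. By (T2), it is invertible over a neighborhood of this set. So, near any point of $S$, the interval $[a,b]$ has a finite subdivision such that $P$ is invertible on each piece. The composition law finishes the proof.
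\end{proof}

\begin{Lemma}[factorization]\label{lem:factor}
For $a\in\R$ there are morphisms $i_a\colon V_{\gamma_a}\to Z(\gamma;a)$ and $p_a\colon Z(\gamma;a)\to V_{\gamma_a}$ such that $p_ai_a=\id$ and
\begin{equation}\label{eq:factor}
 Z(\gamma;a,b)=i_b\,P(a,b)\,p_a\qquad\text{for all real }a<b.
\end{equation}
They depend only on the germ of $\gamma$ along $\{t=a\}$. They are compatible with base change, with disjoint union, and with fiberwise diffeomorphisms of $S\times Y$.
\end{Lemma}

\begin{proof}
Let $\delta>0$. Choose monotone functions $L,R\colon\R\to\R$ that are the identity near $a$, with $L=a-\delta$ near $a-\delta$ and $R=a+\delta$ near $a+\delta$. Put
\[
 \alpha_{a,\delta}=r\,Z(\gamma R;a,a+\delta),\qquad \beta_{a,\delta}=Z(\gamma L;a-\delta,a)\,j.
\]
By Lemma~\ref{lem:rep}, these do not depend on $R$ and $L$. For $\delta'>\delta$, we may compute $\alpha_{a,\delta'}$ with a function that equals $a+\delta$ near $a+\delta$, and similarly for $\beta_{a,\delta'}$. Then \eqref{eq:sitting} gives
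\[
 \alpha_{a,\delta'}=P(a+\delta,a+\delta')\,\alpha_{a,\delta},\qquad
 \beta_{a,\delta'}=\beta_{a,\delta}\,P(a-\delta',a-\delta).
\]
Hence the morphisms
\[
 p_a=P(a,a+\delta)^{-1}\alpha_{a,\delta},\qquad i_a=\beta_{a,\delta}\,P(a-\delta,a)^{-1}
\]
are independent of $\delta$. Taking $\delta$ small, locally in $S$, shows that they depend only on the germ. The other compatibilities are clear from the construction.

Joining $L$ and $R$ at $a$ and using \eqref{eq:sitting}, we get $\alpha_{a,\delta}\beta_{a,\delta}=P(a-\delta,a+\delta)$. This says that $p_ai_a=\id$.

Finally, put $\delta=(b-a)/2$ and $m=a+\delta$. Choose a monotone $F$ that is the identity near $a$ and $b$ and equals $m$ near $m$. By Lemma~\ref{lem:rep},
\begin{align*}
 Z(\gamma;a,b)&=Z(\gamma F;a,b)=Z(\gamma F;m,b)\,e\,Z(\gamma F;a,m)\\
 &=\beta_{b,\delta}\,\alpha_{a,\delta}=i_b\,P(m,b)P(a,m)\,p_a .\qedhere
\end{align*}
\end{proof}

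\subsection{Proof of Theorem~\ref{thm:finite}}

Fix a germ $\Y$. Call an endomorphism $\theta$ of $Z(\Y)$ \emph{good} if it has local factorizations as in (b), and if $Z(B)\theta=Z(B)$ and $\theta Z(B')=Z(B')$ for all thick bordisms $B$ from $\Y$ and $B'$ to $\Y$, over open subsets of $S$.

Suppose $\theta$ and $\theta'$ are good. Writing $\theta=gZ(C)$ shows that $\theta\theta'=\theta$, and writing $\theta'=Z(C')g'$ shows that $\theta\theta'=\theta'$. So there is at most one good endomorphism, and it is idempotent.

For $\Y=(\gamma;0)$, we claim that $i_0p_0$ is good. For every $\varepsilon>0$, Lemma~\ref{lem:factor} gives
\begin{gather}
 Z(\gamma;0,\varepsilon)\,i_0p_0=Z(\gamma;0,\varepsilon),\qquad i_0p_0\,Z(\gamma;-\varepsilon,0)=Z(\gamma;-\varepsilon,0),\label{eq:absorb}\\
 i_0p_0=i_0P(0,\varepsilon)^{-1}p_\varepsilon\circ Z(\gamma;0,\varepsilon)
 =Z(\gamma;-\varepsilon,0)\circ i_{-\varepsilon}P(-\varepsilon,0)^{-1}p_0.\label{eq:through}
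\end{gather}
Equation \eqref{eq:through} is condition (b). The remaining condition follows from \eqref{eq:absorb}, since a thick bordism from or to $\Y$ locally factors through one of these cylinders. By uniqueness, the endomorphisms $i_0p_0$ glue to a good endomorphism $\pi_\Y$ for every germ. Uniqueness also shows that $\pi$ commutes with isomorphisms of germs and of field theories. The formula $\pi=i_0p_0$ shows that it is compatible with base change, disjoint union and pullback along $M'\to M$.

Let now $B$ be any bordism, and write $\pi_k=\pi_{\partial_kB}$. By \eqref{eq:through}, we locally have $\pi_0=Z(C')g'$ and $\pi_1=gZ(C)$, for short cylinders $C'$ and $C$ that are composable with $B$. The bordisms $B\circ C'$ and $C\circ B$ are thick. Hence (a) gives
\[
 Z(B)\,\pi_0=\pi_1\,Z(B)\,\pi_0=\pi_1\,Z(B).
\]
Thus $\pi$ is natural, and its image is a field theory $Z^\fin$. Its values are locally of the form $V_f$, so they are dualizable. In particular, $Z$ has dualizable values if $\pi=\id$.

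For the remaining statements, consider the morphism
\begin{equation}\label{eq:T}
 T=Z(\gamma;-\varepsilon^2,0)\colon\ Z(\gamma;-\varepsilon^2)\longrightarrow\pr^*Z(\gamma;0)
\end{equation}
over $S\times\R$, where $\varepsilon$ is the coordinate on $\R$. It is the identity along $\varepsilon=0$, and $\pi T=T$ over $\varepsilon\ne0$. If (C3) holds, then $\pi T=T$ everywhere, and restricting to $\varepsilon=0$ gives $\pi=\id$. If instead $Z$ has dualizable values, then by (T2), locally in $S$, the morphism $T$ is invertible for some $\varepsilon\neq0$. Again $\pi=\id$. \qed

\section{Independence of germs}\label{sec:germs}

We continue to assume that $\V$ is tame, and compare theories with values in $\V^\du$ to a more elementary notion. As in \cite{BEP}, this notion is based on cutting bordisms rather than gluing them.

A \emph{compact bordism} over $S$ is a smooth fiber bundle $W\to S$ of compact $d$-manifolds with boundary, together with a decomposition $\partial W=\partial_0W\amalg\partial_1W$ and a smooth map $W\to M$. In the oriented case the fibers are oriented, and we orient $\partial_0W$ using the inward normal and $\partial_1W$ using the outward normal.

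\begin{Definition}[collarless theory]
A \emph{collarless theory} $A$ assigns an object $A(Y,f)\in\V^\du(S)$ to each bundle $Y\to S$ of closed $(d-1)$-manifolds with a smooth map $f\colon Y\to M$, and a morphism $A(W)\colon A(\partial_0W)\to A(\partial_1W)$ to each compact bordism. These assignments must be compatible with diffeomorphisms over $M$ and with base change, and be symmetric monoidal for disjoint union. In addition:
\begin{enumerate}
\item[(1)] $A(W)=A(W_2)A(W_1)$ if a family of closed hypersurfaces in the interior of $W$ cuts it into consecutive bordisms $W_1$ and $W_2$;
\item[(2)] $A(Y\times[0,1],f\circ\pr)=\id$.
\end{enumerate}
Morphisms of collarless theories are monoidal natural isomorphisms.
\end{Definition}

\begin{Theorem}[independence of germs]\label{thm:germs}
The groupoid $d\TFT(M;\V^\du)$ is equivalent to the groupoid of collarless theories.
\end{Theorem}

Let $Z\in d\TFT(M;\V^\du)$. By Theorem~\ref{thm:finite}, the morphisms $i_a$ and $p_a$ are mutually inverse. Then $e$ is invertible by \eqref{eq:factor}, so $e=\id$ and $V_f=Z(c_f;0)$. We first show that $p_0$ does not depend on the collar.

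\begin{Lemma}[change of collar]\label{lem:collar}
Let $\phi\colon(\gamma';0)\to(\gamma;0)$ be an isomorphism of germs that is the identity on $\{t=0\}$. Then $p_0\circ Z(\phi)=p'_0$, where $p_0'$ is formed with $\gamma'$.
\end{Lemma}

\begin{proof}
We work locally in $S$ and suppress the variable $s$. Let $h$ be the $\R$-component of $\phi$. Then $\phi$ is a composite of two germs of the forms
\[
 (y,t)\mapsto(y,h(y,t))\qquad\text{and}\qquad(y,t)\mapsto(g_t(y),t),\quad g_0=\id,
\]
so we may treat these separately. Each extends to a diffeomorphism $\Phi$ of $Y\times\R$ that is the identity for $|t|\ge1/2$. In the first case, take $\Phi(y,t)=(y,H(y,t))$ for a suitable extension $H$ of $h$ with $\partial_tH>0$. In the second, take $\Phi(y,t)=(g_{\kappa(t)}(y),t)$, where $\kappa$ is a small function supported in $(-1/2,1/2)$ with $\kappa(t)=t$ near $0$.

Since $p_0'$ depends only on the germ, we may assume $\gamma'=\gamma\circ\Phi$. Naturality with respect to $\Phi$ gives $Z(\gamma;0,1)Z(\phi)=Z(\gamma';0,1)$. The maps $\gamma$ and $\gamma'$ agree near $t=1$, so \eqref{eq:factor} turns this into
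\[
 P(\gamma;0,1)\,p_0\,Z(\phi)=P(\gamma';0,1)\,p_0'.
\]
It remains to show that the two transports agree, that is, $Z(\gamma\chi;0,1)=Z(\gamma'\chi;0,1)$. In the first case, this is Lemma~\ref{lem:rep} for the functions $\chi(t)$ and $H(y,\chi(t))$. In the second case, $\gamma'\chi$ is the composite of $\gamma\chi$ with the diffeomorphism $(y,t)\mapsto(g_{\kappa(\chi(t))}(y),t)$, which is the identity near $t=0$ and $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:germs}]
\emph{From $Z$ to a collarless theory $\bar Z$.} Let $\bar Z(Y,f)$ be the value of $Z$ on the germ $(Y\times\R;t;f\circ\pr)$. For a germ $\Y$ with cut $Y$, standard coordinates give local isomorphisms
\[
 p\colon Z(\Y)\longrightarrow\bar Z(Y,\gamma|_Y).
\]
Every change of coordinates is the composite of one induced by a diffeomorphism of the cut and one as in Lemma~\ref{lem:collar}. Hence $p$ is globally defined, monoidal, and compatible with isomorphisms and base change.

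Locally in $S$, a compact bordism $W$ is the core of a thick bordism $B$: attach outer collars and extend the map to $M$. Put $\bar Z(W)=p\,Z(B)\,p^{-1}$. To see that this is independent of $B$, choose collars of $\partial W$ inside $W$ and extend them to standard coordinates around the two cuts. Then $B=(\gamma^1;-\varepsilon,0)\circ B^\circ\circ(\gamma^0;0,\varepsilon)$, where the core of $B^\circ$ lies in the interior of $W$. By \eqref{eq:factor},
\[
 p\,Z(B)\,p^{-1}=P(\gamma^1;-\varepsilon,0)\,p_{-\varepsilon}\,Z(B^\circ)\,i_\varepsilon\,P(\gamma^0;0,\varepsilon).
\]
The right-hand side involves only $W$ and the inner collars, while the left-hand side does not depend on the collars. So $\bar Z(W)$ is well defined and invariant under diffeomorphisms. Axiom (1) follows from functoriality of $Z$, and axiom (2) from $P(c_f;0,1)=\id$.

\emph{From a collarless theory $A$ to a field theory $A^\sharp$.} We first check that $A(Y\times[a,b],\gamma)$ is invertible for $a<b$. It is the value of $A$ on $Y\times[0,1]$ with the map $\gamma(a+(b-a)t)$. This family is defined for all $(a,b)\in\R^2$, and its value for $a=b$ is the identity. Invertibility now follows from (T2) and subdivision, as in Lemma~\ref{lem:transport}.

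Let $A^\sharp(\Y)$ be the value of $A$ on the cut. For a bordism $B$, choose locally a short cylinder $C$ ending at $\partial_0B$, and put
\[
 A^\sharp(B)=A(B\circ C)\,A(C)^{-1}.
\]
Here $A$ is applied to the cores of the thick bordisms $B\circ C$ and $C$. Axiom (1) shows that the result is unchanged if $C$ is replaced by a shorter cylinder inside it, in any coordinates. Any two choices contain a common such cylinder, so $A^\sharp(B)$ is well defined.

If $B$ is thick, axiom (1) gives $A^\sharp(B)=A(B)$. If $D$ is thick and ends at $\partial_0B$, choosing $C$ inside $D$ gives $A^\sharp(B)A(D)=A(B\circ D)$. Therefore
\[
 A^\sharp(B_2)A^\sharp(B_1)A(C)=A(B_2\circ B_1\circ C)=A^\sharp(B_2\circ B_1)A(C),
\]
and $A^\sharp$ respects composition. It clearly respects identities, isomorphisms, base change and disjoint unions.

\emph{The constructions are inverse.} Both are functorial. The isomorphisms $p\colon Z(\Y)\to\bar Z^\sharp(\Y)$ commute with thick bordisms by definition. They commute with all bordisms because $Z(B)=Z(B\circ C)Z(C)^{-1}$. Thus $Z\cong\bar Z^\sharp$.

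To see that $\overline{A^\sharp}\cong A$, it suffices to show that $p=\id$ for the theory $A^\sharp$. Let $F$ be a monotone map of $[0,\delta]$ fixing the endpoints. For $\varepsilon\ne0$, the map $(1-\lambda(\varepsilon))F+\lambda(\varepsilon)\,\id$ is a diffeomorphism of $[0,\delta]$. So (T3) gives
\[
 A(Y\times[0,\delta],\gamma F)=A(Y\times[0,\delta],\gamma).
\]
Both $\alpha_{0,\delta}$ and $P(0,\delta)$ have the form of the left-hand side. Hence $p_0=P(0,\delta)^{-1}\alpha_{0,\delta}=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An admissible stack is tame and satisfies (C3). By Theorem~\ref{thm:finite}, every theory has values in $\V^\du$, which is equivalent to $\Vect$ by (C2). Now apply Theorem~\ref{thm:germs}.
\end{proof}

Finiteness extends to other background fields, such as principal bundles with connection. Any stack $\mathcal X$ on the site of manifolds defines a geometry $X/S\mapsto\mathcal X(X)$ in the sense of \cite[Definition~3.12]{LS}.

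\begin{Corollary}
Let $Z$ be a $d$-dimensional field theory for this geometry, with values in an admissible stack. Then its value on any germ $(X/S;\rho;\xi)$ is a finite-dimensional vector bundle. If $Y$ is the cut, this value is isomorphic to the value on $(Y\times\R;t;\pr^*(\xi|_Y))$.
\end{Corollary}

\begin{proof}
Pull $Z$ back along $\xi\colon X\to\mathcal X$ to a theory over the manifold $M=X$. Then apply Theorem~\ref{thm:A} and the isomorphism $p$ to the germ $(X/S;\rho;\id_X)$.
\end{proof}

\section{Classification of one-dimensional field theories}\label{sec:one}

Let $d=1$, and let $\V$ satisfy (C1), (C2) and (T3). Each cut is a finite covering of $S$, so a germ is locally a disjoint union of \emph{points}, that is, germs whose cut has one sheet. Likewise, a bordism is locally a disjoint union of bordisms whose cores have connected fibers. These are \emph{paths}, which have one incoming and one outgoing point, as well as elbows and circles. Indeed, $\rho_0\ge\rho_1$ forces $d\rho_0=d\rho_1$ at a common zero, so near such a zero the bordism has the form $(\gamma;a,b)$ with $a\le b$. In particular, elbows and circles are thick.

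Unoriented points and paths form the smooth category $\Path(M)$ of \cite[Definition~4.8]{LS}. In the oriented case there are two copies of it, according to whether $d\rho$ is positive or negative.

\begin{Definition}[ghost]
A \emph{ghost} is a smooth functor $G\colon\Path(M)\to\V$ such that $G(B)=0$ for every thick path $B$. We write $\Gh(M;\V)$ for the groupoid of ghosts and natural isomorphisms.
\end{Definition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion is Theorem~\ref{thm:finite} combined with (C2). For $d=1$, the groupoid $1\TFT(M)$ is equivalent to $\Vect^\sim_{\nabla,\beta}(M)$ in the unoriented case and to $\Vect^\sim_\nabla(M)$ in the oriented case \cite[Theorems~4.2 and~4.24]{LS}. Given $Z$, let $G$ be the image of $\id-\pi$, restricted to points and paths. By (a), this is a ghost, or a pair of ghosts in the oriented case. We construct an inverse of the functor $Z\mapsto(Z^\fin,G)$.

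Let $Z_0\in1\TFT(M)$ and $G$ be given. On points and paths, put $Z=Z_0\oplus G$. On a general germ, take the tensor product over the local sheets and glue by the symmetry of $\V$. The inclusions and projections of the first summands give morphisms
\[
 \iota\colon Z_0(\Y)\to Z(\Y),\qquad q\colon Z(\Y)\to Z_0(\Y),\qquad q\iota=\id.
\]
On an elbow or a circle $B$, put $Z(B)=\iota Z_0(B)q$. Extend to all bordisms by tensor products.

Only the composition law needs an argument. We may assume that the core of $B=B_2\circ B_1$ has connected fibers. If $B_1$ and $B_2$ are paths, the claim is clear. Otherwise, each path component of $B_1$ or $B_2$ is attached to an elbow along the middle cut. The value of that elbow absorbs the projection $\iota q$ at the common point. So we may replace $Z$ by $\iota Z_0q$ on each path component without changing the composite, and we obtain
\[
 Z(B_2)Z(B_1)=\iota\,Z_0(B)\,q.
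\]
If $B$ is not a path, this is $Z(B)$ by definition. If $B$ is a path, it contains an elbow and is therefore thick. Then $G(B)=0$, and we again get $Z(B)$.

Since $Z_0$ is invertible on paths, the idempotent $\iota q$ satisfies (a) and (b). It therefore equals $\pi$, and $Z$ gives back $(Z_0,G)$. Conversely, any field theory $Z$ equals $Z^\fin\oplus G$ on points and paths, by naturality of $\pi$. It equals $\iota Z^\fin q$ on elbows and circles, by (a). These identifications are natural in $Z$ because $\pi$ commutes with isomorphisms of field theories. Hence the two constructions are inverse equivalences.
\end{proof}

\section{Field theories with values in algebraic sheaves}\label{sec:alg}

We now take $\V=\V_\alg$. Thus $\V(S)$ is the category of sheaves of $\cO_S$-modules, with the usual tensor product and pullback. \emph{Concordance} is the equivalence relation on theories over $M$ generated by isomorphism and by identifying the restrictions to $M\times\{0\}$ and $M\times\{1\}$ of any theory over $M\times\R$. The following result contains Theorem~\ref{thm:C}.

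\begin{Theorem}\label{thm:alg}
Let $d\ge1$.
\begin{enumerate}
\item[(1)] A theory $Z\in d\TFT(M;\V_\alg)$ has values in $\Vect$ if all stalks of the sheaves $Z(\Y)$ are finitely generated, or if $\dim M=0$.
\item[(2)] If $\dim M>0$, there are uncountably many pairwise nonisomorphic theories in $d\TFT(M;\V_\alg)$ that have trivial finite part and do not have values in $\Vect$.
\item[(3)] Every $Z\in d\TFT(M;\V_\alg)$ is concordant to $Z^\fin$, and the inclusion of $d\TFT(M)$ induces a bijection on concordance classes.
\end{enumerate}
\end{Theorem}

Here the trivial theory is the one that sends every germ to $\one$ and every bordism to the identity.

\subsection{A sheaf with one-sided transport}

For $c>0$, let $\varphi_c(x)=e^{-c/x}$ if $x>0$ and $\varphi_c(x)=0$ otherwise. For a smooth function $x\colon S\to\R$, let $I(x)\subset\cO_S$ be the ideal sheaf generated by all $\varphi_c(x)$. Let $J(x)\subset I(x)$ be the extension by zero of $\cO$ from the open set $\{x>0\}$. Put
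\[
 N(x)=I(x)/J(x).
\]
The stalk of $N(x)$ at $s$ is $I(x)_s$ if $x(s)=0$, and it is zero otherwise.

\begin{Lemma}\label{lem:N}
For every smooth $f\colon S'\to S$, the natural map $f^*N(x)\to N(x\circ f)$ is an isomorphism. If $x\le y$, then $I(x)\subset I(y)$ and $J(x)\subset J(y)$. The induced maps $\tau_{x,y}\colon N(x)\to N(y)$ commute with base change, vanish over $\{x<y\}$, and satisfy $\tau_{x,x}=\id$ and $\tau_{y,z}\tau_{x,y}=\tau_{x,z}$.
\end{Lemma}

\begin{proof}
The map $f^*J(x)\to J(x\circ f)$ is an isomorphism on stalks, and $f^*I(x)\to I(x\circ f)$ is surjective. We show that the latter is injective. Since $\varphi_{c+c'}=\varphi_c\varphi_{c'}$, every germ of $f^*I(x)$ has the form $g\otimes\varphi_c(x)$. If $g\,\varphi_c(x\circ f)=0$, then $g$ vanishes where $x\circ f>0$, and so
\[
 g\otimes\varphi_c(x)=g\,\varphi_{c/2}(x\circ f)\otimes\varphi_{c/2}(x)=0.
\]
As $f^*$ is right exact, this proves the first claim.

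Let $x\le y$. Clearly $J(x)\subset J(y)$. We have $\varphi_c(x)=g\,\varphi_{c/2}(y)$, where
\[
 g=\exp\Big({-\frac cx}+\frac c{2y}\Big)\quad\text{on }\{x>0\},\qquad g=0\quad\text{elsewhere}.
\]
Near a boundary point of $\{x>0\}$, each partial derivative of $g$ on this set is bounded by $Cx^{-k}e^{-c/(2x)}$ for some $C$ and $k$, because $y\ge x$. Thus all derivatives vanish to infinite order at the boundary, and $g$ is smooth. Hence $I(x)\subset I(y)$.

If $x(s)<y(s)$, then one of the stalks $N(x)_s$ and $N(y)_s$ is zero. The other properties of $\tau$ hold because it is induced by inclusions of ideals.
\end{proof}

\begin{Remark}[failure of separation]
On $\R^2$ with coordinates $(x,\varepsilon)$, the function $\varphi_1(x-\varepsilon^2)$ defines a section of $N(x)=\pr^*N(\id_\R)$. It vanishes over $\varepsilon\ne0$, but its germ at the origin is nonzero. So $\V_\alg$ violates (C3), contrary to \cite[Corollary~5.20]{LS}.

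That corollary rests on \cite[Proposition~5.14]{LS}, which equips each algebraic module with a bornology and asserts that it is complete. This bornology need not be separated. Indeed, let $\kappa$ be a bump function equal to $1$ near $0$. In $N(\id_\R)$ we have
\[
 n[\varphi_1]=n\,\kappa(nx)\,\varphi_{1/2}(x)\cdot[\varphi_{1/2}],\qquad n\ge1,
\]
and the coefficients on the right form a bounded subset of $C^\infty(\R)$. Thus all the multiples $n[\varphi_1]$ of a nonzero element lie in one bounded set. This example says nothing against the bornological target $\V_{\mathrm{vN}}$ of \cite{LS}.
\end{Remark}

\subsection{Construction of examples}

\begin{Construction}
Fix a smooth function $h\colon M\to\R$. For a germ $\Y=(X/S;\rho;\gamma)$ with cut $Y$, put $u=h\circ\gamma$. Let $E(\Y)\subset Y$ be the set of points $m$, lying over $s$ say, such that:
\begin{itemize}
\item $u|_{Y_s}$ has a nondegenerate local minimum at $m$ (for $d=1$ this is no condition);
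\item the fiberwise differential of $u$ at $m$ is a positive multiple of that of $\rho$.
\end{itemize}
By the implicit function theorem, $E(\Y)$ is a submanifold and its projection $q\colon E(\Y)\to S$ is a local diffeomorphism. Let $q_!$ be the left adjoint of $q^*$, so that $(q_!\mathcal F)_s=\bigoplus_{q(m)=s}\mathcal F_m$. Put
\[
 G_h(\Y)=q_!\,N\big(u|_{E(\Y)}\big).
\]
By Lemma~\ref{lem:N} and the formula for stalks, this is compatible with base change. It is also compatible with isomorphisms of germs.
\end{Construction}

\begin{Lemma}\label{lem:G}
$G_h$ extends to a smooth functor $d\Bord(M)\to\V_\alg$ that takes disjoint unions to direct sums and thick bordisms to zero.
\end{Lemma}

\begin{proof}
Let $B$ be a bordism with cuts $Y_0$ and $Y_1$. Put $E_k=E(\partial_kB)$, with projections $q_k$. By adjunction, we have to define a map $N(u|_{E_0})\to q_0^*G_h(\partial_1B)$ of sheaves on $E_0$. On the open set $E_0\setminus Y_1$ we take the zero map.

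Let $m\in E_0\cap Y_1$ lie over $s$. Since $\rho_0-\rho_1\ge0$ vanishes at $m$, we have $d\rho_0=d\rho_1$ there. Choose fiberwise coordinates $(z,t)$ near $m$ with $t=u$ and $z(m)=0$. Then $Y_k$ is a graph $t=b_k(s',z)$, and $b_0\le b_1$ with equality at $(s,0)$. As $b_0(s,\cdot)$ has a nondegenerate minimum at $0$, so does $b_1(s,\cdot)$. Thus $m\in E_1$.

Choose a small ball of values of $z$. For $s'$ near $s$, each $b_k(s',\cdot)$ has a unique minimum on this ball. The corresponding points $m_k(s')$ parametrize the sheet of $E_k$ through $m$, and the minimal values $x_k(s')=u(m_k(s'))$ satisfy $x_0\le x_1$. Near $m$, we define our map to be $\tau_{x_0,x_1}$, followed by the inclusion of the sheet $m_1$.

These local definitions agree. If $m_0(s')\in Y_1$, then $m_1(s')=m_0(s')$ by uniqueness of the minimum, so the definition at $m_0(s')$ uses the same sheets. If $m_0(s')\notin Y_1$, then $b_1(s',z)>x_0(s')$ for all $z$ in the ball. Hence $x_0(s')<x_1(s')$, and $\tau_{x_0,x_1}$ vanishes near $s'$.

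The resulting map $G_h(B)$ is compatible with base change, isomorphisms and disjoint unions. It is zero if $B$ is thick, and it is the identity if $\rho_0=\rho_1$. To check composition, consider cut functions $\rho_0\ge\rho_1\ge\rho_2$ and the summand of a stalk indexed by $m\in E_0$. If $m\in Y_2$, then also $m\in Y_1$, and the claim is $\tau_{x_1,x_2}\tau_{x_0,x_1}=\tau_{x_0,x_2}$. If $m\notin Y_2$, both sides vanish on this summand.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

(1) Suppose first that $S$ is a point. Then the target of the morphism $T$ in \eqref{eq:T} is $\cO_\R\otimes W$ for a vector space $W$. This sheaf has no nonzero section supported at $0$. So $\pi T=T$, and $\pi=\id$ on germs over a point.

If $\dim M=0$, every germ is locally pulled back from a point, so $\pi=\id$. In general, let $K$ be the image of $\id-\pi_\Y$. We have shown that $K_s=\mathfrak m_sK_s$ for all $s$, where $\mathfrak m_s$ is the maximal ideal of $\cO_{S,s}$. If $Z(\Y)_s$ is finitely generated, then so is its summand $K_s$, and Nakayama's lemma gives $K_s=0$.

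\smallskip
(2) The symmetric algebra functor commutes with base change and takes direct sums to tensor products. By Lemma~\ref{lem:G},
\[
 Z_h=\Sym(G_h)=\bigoplus_{k\ge0}\Sym^k(G_h)
\]
is therefore a field theory. It sends every thick bordism to the projection onto $\Sym^0=\one$, followed by the inclusion. Hence $\pi$ is the projection onto $\Sym^0$, and $Z_h^\fin$ is trivial.

Since $\dim M>0$, we can choose $h$ and a curve $\sigma\colon(-3,3)\to M$ with $h\circ\sigma=\id$. Let $Y=S^{d-1}$ if $d\ge2$, and let $Y$ be a point if $d=1$. Choose $w\colon Y\to[0,1]$ with exactly one local minimum, which is nondegenerate and has value $0$. Consider the germ $\Y$ over $S=(-1,1)$ given by
\[
 X=S\times Y\times(-1,1),\qquad\rho=t,\qquad\gamma(s,y,t)=\sigma\big(s+t+w(y)\big).
\]
For $c\in(-1,1)$ we have $G_{h-c}(\Y)=N(s-c)$, which has a nonzero stalk exactly at $s=c$. So for the theory $Z_{h-c}$, the kernel of $\pi_\Y$ has support $\{c\}$. By Theorem~\ref{thm:finite}, these theories are pairwise nonisomorphic, and none has values in $\Vect$.

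\smallskip
(3) We construct a theory $\tilde Z$ over $M\times\R$. Write the map of a germ or bordism over $M\times\R$ as $(\gamma,v)$, and for a cut function $\rho$ put $\rho^{(n)}=\rho+2^{-n}v^2$. We work locally in $S$ and restrict $X$ to a small neighborhood of the core. For large $n$, the function $\rho^{(n)}$ is then a cut function, and $(\rho^{(n)},\rho^{(n+1)})$ and $(\rho^{(n)},\rho)$ are bordisms. Using the map $\gamma$ to $M$, define
\[
 \tilde Z(\rho)=\operatorname*{colim}_n Z\big(\rho^{(n)}\big),\qquad
 \tilde Z(\rho_0,\rho_1)=\operatorname*{colim}_n Z\big(\rho_0^{(n)},\rho_1^{(n)}\big).
\]
Different choices of neighborhoods give the same sequences for large $n$, so these local definitions glue.

Suppose $\rho$ is replaced by $\zeta\rho$ with $\zeta>0$. Up to a positive factor, $\rho^{(n)}$ is then replaced by $\rho+2^{-n}v^2/\zeta$. Locally $2^{-k}\le\zeta\le2^k$ for some $k$, so the two sequences of cuts are interleaved. The bordisms between them identify the two colimits. The value of $Z$ on a bordism in $X$ depends only on its two cut functions up to positive factors. Hence, by the composition law, these identifications are compatible with each other and with the maps $\tilde Z(\rho_0,\rho_1)$. Thus $\tilde Z$ respects isomorphisms. It respects identities and composition because $Z$ does. It respects base change and disjoint unions because sequential colimits commute with pullbacks and tensor products. So $\tilde Z\in d\TFT(M\times\R;\V_\alg)$.

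The bordisms $(\rho^{(n)},\rho)$ induce monoidal natural maps $\tilde Z(\rho)\to Z(\rho)$. For $v\equiv0$ these are isomorphisms. For $v\equiv1$ they take the form
\[
 \operatorname*{colim}_nZ(\gamma;-2^{-n})\longrightarrow Z(\gamma;0)
\]
in standard coordinates. By \eqref{eq:factor}, this is an isomorphism onto the image of $i_0$, which is $Z^\fin(\gamma;0)$. Hence $\tilde Z$ is a concordance from $Z$ to $Z^\fin$.

Finally, $Z\mapsto Z^\fin$ commutes with pullback in $M$, so it takes concordances to concordances with values in $\Vect$. It fixes theories with values in $\Vect$. On concordance classes it is therefore inverse to the inclusion. \qed

\end{document}
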